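\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,mathrsfs,enumerate,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcounter{para}[subsection]
\renewcommand{\thepara}{(\thesubsection.\arabic{para})}
\newcommand{\para}{\par\medskip\noindent\refstepcounter{para}\thepara\quad}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mE}{\mathscr E}
\newcommand{\mK}{\mathscr K}
\newcommand{\mS}{\mathscr S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
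\newcommand{\be}{\mathbf e}
\newcommand{\del}{\partial}
\newcommand{\bmax}{\beta_{\max}}
\DeclareMathOperator{\image}{im}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Vol}{Vol}

\title{Sharp bounds for Fredholm inverses in neck-stretching problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Let $P_T$ be an elliptic operator obtained by gluing two asymptotically cylindrical operators along a neck of length $2T$. Langlais proved that if the model operator on the cylinder has only one real root, then $P_T$ has an inverse modulo a substitute kernel and cokernel, of norm $O(T^\beta)$ for an unspecified $\beta$. We allow arbitrary real roots and determine this norm up to constant factors, unless it is exponentially large, in terms of an explicit matrix. It is of order $T^\beta$ for most $T$, where $\beta$ is a computable integer, but no polynomial bound need hold for all $T$. For one root we find all the possible values of $\beta$, which can be much larger than the maximal order $d$ of a real root. Finally, after adding almost matching solutions to the substitute kernel and cokernel, we obtain the optimal bound $O(T^d)$ for every operator and every large $T$.
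\end{abstract}

{\small\tableofcontents}

\section{Introduction and motivation}

To perturb an approximate solution of a geometric PDE on a manifold with a long cylindrical neck, one needs to know how fast the inverse of the linearised operator $P_T$ grows with the length $2T$ of the neck. If the translation-invariant model $P_0$ has no real roots, the inverse stays bounded once a finite-dimensional space is removed, as shown by Kovalev--Singer \cite{KS}. Real roots make it diverge. For Dirac and Laplace operators the rates are $T$ and $T^2$, and much finer spectral information is available from the work of Cappell--Lee--Miller \cite{CLM}, Nicolaescu \cite{Nic}, Hassell--Mazzeo--Melrose \cite{HMM} and Grieser \cite{Gri}, among others. These results use the special form of the operator along the neck.

General elliptic operators were treated by Langlais \cite{Lan}. Following ideas of Kapouleas \cite{Kap}, he defined a substitute kernel and cokernel by gluing solutions on the two building blocks whose asymptotics match exactly. His main theorem states that if $P_0$ has a single real root, then $P_T$ is invertible modulo these spaces, with an inverse of norm $O(T^\beta)$ for some $\beta$. He obtained $\beta=1$ for a root of order one and $\beta=2$ for the Hodge Laplacian. The optimal exponent in general, and the case of several roots, were left open. The known examples suggest that the theorem should always hold, with $\beta$ equal to the maximal order $d$ of a real root.

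We show that this is false in both respects for the substitute kernel of \cite{Lan}, and that it becomes true once pairs of solutions which almost match are included. Both facts follow from a two-sided estimate for the norm of the inverse, valid for any set of real roots. The same estimate shows that Langlais' theorem holds for every operator outside a set of lengths of finite measure. For a single root it allows us to list all the optimal exponents that occur, for each Jordan structure of the root. Exponents larger than $d$ arise for quite simple operators: the Laplacian on $\C^r$-valued functions with a compactly supported matrix potential has $d=2$, and can have $\beta=r+1$.

\medskip\noindent\textbf{Organisation of the paper.}\quad Section \ref{sec:setup} recalls the gluing problem, and the results are stated in \S\ref{sub:results}. Section \ref{sec:cyl} contains the estimates that we need on the cylinder. In Section \ref{sec:inverse} we construct the Fredholm inverse and prove the two-sided bound. Its dependence on $T$ is studied in Section \ref{sec:length}, which also contains examples. Section \ref{sec:range} determines the range of the exponent for a single root.

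\section{Setup and discussion of results}\label{sec:setup}

\subsection{The gluing problem}

\para We work in the setting of \cite[\S2.1]{Lan}. For $i=1,2$, let $Z_i$ be a Riemannian manifold identified outside a compact set with $(0,\infty)\times X$, where $X$ is closed. Let $\rho_i$ be a positive function equal to the first coordinate on $[1,\infty)\times X$ and smaller than $1$ elsewhere. Let $P_i:C^\infty(E_i)\to C^\infty(F_i)$ be an elliptic operator of order $k\ge1$ between Hermitian bundles with connection. The metrics, the connections and the coefficients of $P_i$ are assumed to converge to translation-invariant data on $Y=\R\times X$, with all derivatives, at a rate $O(e^{-\mu\rho_i})$ with $\mu>0$. The limit $P_0$ of $P_1$ is elliptic, and the limiting data of the two sides are exchanged by $t\mapsto-t$.

Throughout the paper $L=T+1$. The closed manifold $M_T$ is obtained from the domains $\{\rho_i\le L+1\}$ by identifying their ends so that $\rho_1-L=L-\rho_2$. We denote this function on $M_T$ by $t$. Cutting off the decaying terms near $t=0$ gives a metric, bundles $E_T,F_T$ and an elliptic operator $P_T$ on $M_T$. They vary continuously with $T$, so $\ind P_T$ is constant for large $T$.

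The region $\{t\le L/2+1\}$ of $M_T$ is identified with a region of $Z_1$, and $\{t\ge-L/2-1\}$ with a region of $Z_2$. On these regions the data of $M_T$ and $Z_i$ differ by $O(e^{-\mu L/2})$, with all derivatives. The same holds for the formal adjoints, so everything proved below for $P_T$ applies to $P_T^*$.

\para We fix $1<p<\infty$ and $l\in\N$, denote the conjugate exponent by $p'$, and write $\|\cdot\|_p$ for the $L^p$-norm. The length $T$ is always large. Constants, including those implicit in $\lesssim$ and $\asymp$, may depend on the gluing data, $p$ and $l$, but not on $T$. Summing local elliptic estimates gives
\begin{equation}\label{eq:elliptic}
\|u\|_{W^{k+l,p}}\lesssim\|P_Tu\|_{W^{l,p}}+\|u\|_p .
\end{equation}
We also fix a smooth function $\chi:\R\to[0,1]$ vanishing on $(-\infty,-\frac12]$, with $\chi(t)+\chi(-t)=1$.

\subsection{Substitute kernel and matching map}

\para Let $\mE$ be the space spanned by the solutions of $P_0v=0$ of the form $e^{i\lambda t}q(t,x)$, with $\lambda$ real and $q$ polynomial in $t$. It has finite dimension $n$, and the values of $\lambda$ which occur are the \emph{real roots} of $P_0$. We assume $n\ge1$, the other case being covered by \cite{KS}. Choose a Jordan basis $e_{\alpha,m}$ for the action of $\del_t$ on $\mE$, where $1\le\alpha\le r$ and $0\le m<d_\alpha$:
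\[
(\del_t-i\lambda_\alpha)e_{\alpha,m}=e_{\alpha,m-1},\qquad e_{\alpha,-1}=0 .
\]
The translations $\tau_sv=v(\cdot+s)$ act by
\begin{equation}\label{eq:transl}
\tau_se_{\alpha,m}=e^{i\lambda_\alpha s}\sum_{j\le m}\frac{s^j}{j!}\,e_{\alpha,m-j}.
\end{equation}
We set
\[
d=\max_\alpha d_\alpha,\qquad \nu=\sum_{\alpha=1}^r\left\lfloor d_\alpha^2/4\right\rfloor ,
\]
so that $d$ is the maximal order of a real root.

Let $\mK_i$ be the space of solutions of $P_ia=0$ with sub-exponential growth. Objects attached to the adjoint operators are denoted by a star. Fix $\delta_0>0$ smaller than $\mu$ and than $|\mathrm{Im}\,\lambda|$ for every non-real root $\lambda$ of $P_0$, and put $\delta=\delta_0/3$. We use three known facts. The first two belong to Lockhart--McOwen theory \cite{LM,Mel}, and the third is proved in \cite[\S3.2, \S4.1]{Lan}.

\begin{enumerate}
\item[(F1)] If $e^{-\delta_0\sqrt{1+t^2}}u\in W^{k,p}(Y)$, there is $v\in\mE$ with
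\[
\|e^{-\delta_0|t|}(u-v)\|_p\lesssim\|e^{-\delta_0|t|}P_0u\|_p .
\]
\item[(F2)] The space $\mK_i$ is finite-dimensional. If $u\in W^{k,p}(E_i)$ has compact support, there is $a\in\mK_i$ with
\[
\|e^{-\delta_0\rho_i}(u-a)\|_{W^{k,p}}\lesssim\|e^{-\delta_0\rho_i}P_iu\|_p .
\]
There are linear maps $\kappa_i:\mK_i\to\mE$ such that $a_1-(\kappa_1a_1)(\rho_1,\cdot)$ and $a_2-(\kappa_2a_2)(-\rho_2,\cdot)$ are $O(e^{-\delta_0\rho_i})$ with all derivatives, for $a_i\in\mK_i$. We put $V_i=\image\kappa_i$.
\item[(F3)] There is a non-degenerate translation-invariant sesquilinear pairing $\mE\times\mE^*\to\C$ for which $V_i^*$ is the annihilator of $V_i$, for $i=1,2$.
\end{enumerate}
By (F3), the Jordan blocks of $\mE$ and $\mE^*$ have the same sizes.

\para Let $\mK=\mK_1\oplus\mK_2$, $\kappa=\kappa_1\oplus\kappa_2$ and $\mK_0=\ker\kappa$. The \emph{matching map} is
\[
A_T:V_1\oplus V_2\to\mE,\qquad A_T(x,y)=\tau_Lx-\tau_{-L}y .
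\]
The \emph{substitute kernel} of \cite{Lan} is
\[
\mK_T=\big\{(1-\chi(t))a_1+\chi(t)a_2\ :\ a=(a_1,a_2)\in\mK,\ A_T\kappa a=0\big\},
\]
and the \emph{substitute cokernel} $\mK_T^*$ is the same space for $P_T^*$. Given $f$, we want to solve
\begin{equation}\label{eq:problem}
f=P_Tu+w,\qquad u\perp\mK_T,\quad w\in\mK_T^*,
\end{equation}
where orthogonality is in $L^2$. If \eqref{eq:problem} has a unique solution with $u\in W^{k,p}$ for every $f\in L^p$, let $N_p(T)$ be the best constant in $\|u\|_p\le N_p(T)\|f\|_p$. Otherwise let $N_p(T)=\infty$.

Our estimates involve two different norms on $\mE$. For $v=\sum v_{\alpha,m}e_{\alpha,m}$, define
\begin{equation}\label{eq:norms}
|v|_+^2=\sum L^{2m}|v_{\alpha,m}|^2,\qquad |v|_-^2=\sum L^{2(m-d_\alpha)}|v_{\alpha,m}|^2 .
\end{equation}
The first measures the size of $v$ on the neck. The second measures the size of a right-hand side, spread along the neck, which turns the zero solution into $v$. \emph{Singular values of $A_T$ always refer to $|\cdot|_+$ on $V_1$ and $V_2$ and to $|\cdot|_-$ on the target.} Let $\sigma(T)$ be the smallest non-zero singular value, with $\sigma(T)=\infty$ if $V_1=V_2=0$, and let
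\[
\gamma(T)=\min\{\sigma(T),T^{-d}\}.
\]

\subsection{Results and strategy}\label{sub:results}

\para The main theorem of \cite[\S2.3]{Lan} asserts that if $P_0$ has only one real root, then for large $T$ the problem \eqref{eq:problem} is uniquely solvable, and for some $\beta\ge0$
\begin{equation}\label{eq:Lan}
\|u\|_{W^{k+l,p}}\lesssim\|f\|_{W^{l,p}}+T^\beta\|f\|_p .
\end{equation}
The next two theorems make no assumption on the roots.

\begin{thm}\label{thm:main}
There is a constant $C$ such that the following holds for all large $T$.
\begin{enumerate}[(i)]
\item If $\gamma(T)\ge Ce^{-\delta T}$, then \eqref{eq:problem} has a unique solution for every $f\in W^{l,p}(F_T)$, and
\[
\|u\|_{W^{k+l,p}}\le C\|f\|_{W^{l,p}}+C\gamma(T)^{-1}\|f\|_p,\qquad\|w\|_{W^{l,p}}\le C\|f\|_p .
\]
\item There is a smooth non-zero $u\perp\mK_T$ with $\|P_Tu\|_{W^{l,p}}\le C(\gamma(T)+e^{-\delta T})\|u\|_p$.
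\end{enumerate}
In particular $\min\{N_p(T),e^{\delta T}\}\asymp\min\{\gamma(T)^{-1},e^{\delta T}\}$.
\end{thm}

\begin{thm}\label{thm:all}
Fix $\eta\in(0,1]$. For every large $T$ there are spaces of smooth sections $\widehat{\mK}_T\supset\mK_T$ and $\widehat{\mK}_T^*\supset\mK_T^*$, of dimensions at most $\dim\mK$ and $\dim\mK^*$, with the following properties.
\begin{enumerate}[(i)]
\item Every $f\in W^{l,p}(F_T)$ can be written uniquely as $f=P_Tu+w$ with $u\perp\widehat{\mK}_T$ and $w\in\widehat{\mK}_T^*$, and
\[
\|u\|_{W^{k+l,p}}\lesssim\|f\|_{W^{l,p}}+T^d\|f\|_p,\qquad\|w\|_{W^{l,p}}\lesssim\|f\|_p .
\]
\item If $\sigma(T)\ge\eta T^{-d}$, then $\widehat{\mK}_T=\mK_T$ and $\widehat{\mK}_T^*=\mK_T^*$.
\end{enumerate}
No choice of spaces of bounded dimension allows $T^d$ to be replaced by $o(T^d)$ in (i).
\end{thm}

The enlarged spaces are explicit: they are obtained by gluing the pairs $(a_1,a_2)$ associated with the small singular values of the matching maps.

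The proof also gives the order of each singular value of $P_T$. Let $s_1(T)\le s_2(T)\le\cdots$ be the square roots of the eigenvalues of $P_T^*P_T$. Let $\sigma_1(T)\le\sigma_2(T)\le\cdots$ consist of $\dim\mK_0+\dim\ker A_T$ zeros, then the non-zero singular values of $A_T$, and then $+\infty$.

\begin{cor}\label{cor:sing}
For each fixed $j\ge1$ we have $s_j(T)+e^{-\delta T}\asymp\min\{\sigma_j(T),T^{-d}\}+e^{-\delta T}$.
\end{cor}

\para Next we describe how $N_p(T)$ depends on $T$. It is suggested in \cite[\S4.3]{Lan} that good bounds might hold away from the lengths where the rank of the matching system drops. Part (ii) below gives such a bound for most lengths; it is similar in spirit to the resolvent estimate for most frequencies of \cite{LSW}. Part (iii) shows that drops of rank are not the only obstruction.

\begin{thm}\label{thm:length}
There is an integer $\beta\in[d,d+\nu]$, depending only on $(\mE,\del_t,V_1,V_2)$ and not on $p$, with the following properties.
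\begin{enumerate}[(i)]
\item If $P_0$ has one real root, then $N_p(T)\asymp T^\beta$, and $\beta$ is the least exponent for which \eqref{eq:Lan} holds.
\item In general there are $C,\vartheta>0$ such that for large $S$ and $1\le R\le e^{\delta S/2}$,
\[
R^{-1}T^\beta\le N_p(T)\le RT^\beta
\]
for all $T\in[S,S+1]$ outside a set of measure at most $CR^{-\vartheta}$. Moreover, unique solvability and \eqref{eq:Lan} hold, with some exponent, outside a set of lengths of finite measure.
\item If $N_p(T)$ is polynomially bounded for all large $T$, then $\dim\mK_T$ is eventually constant. The converse holds if the differences of the real roots are commensurable, in particular if there are two real roots. It fails for some operators with three simple real roots.
\end{enumerate}
\end{thm}

A formula for $\beta$ in terms of the minors of $A_T$ is given in \eqref{eq:beta}. For one root we can say exactly which values occur. Define
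\[
\bmax=\begin{cases}
d&\text{if } r=1,\\
d+\nu&\text{if $d$ is odd and at least two of the $d_\alpha$ are odd},\\
d+\nu-1&\text{otherwise.}
\end{cases}
\]

\begin{thm}\label{thm:range}
Fix $d_1,\dots,d_r\ge1$. The optimal exponents $\beta$ of the gluing problems with one real root and Jordan blocks of sizes $d_1,\dots,d_r$ are exactly the integers $d,d+1,\dots,\bmax$.
\end{thm}

For several roots we do not determine the largest value of $\beta$ within $[d,d+\nu]$.

\para The proof in \cite{Lan} builds approximate solutions and iterates. We rely instead on an a priori estimate. We first glue \emph{every} pair $a\in\mK$, matching or not, into a section $J_Ta$ whose error is controlled by $|A_T\kappa a|_-$. We then show that, conversely, every section $u$ lies within $O(T^d\|P_Tu\|_p)$ of some $J_Ta$ whose mismatch is controlled by $P_Tu$ in the same norm, up to exponentially small terms. This reduces the problem to linear algebra with the loss of constant factors only. The large exponents in Theorem \ref{thm:range} are then produced by prescribing the determinant of $A_T$, using an idea from control theory.

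\section{Polyhomogeneous solutions on long cylinders}\label{sec:cyl}

\subsection{Norms and cutoffs}

\para Let $|v|$ be the Euclidean norm of the coordinates of $v\in\mE$. Elements of $\mE$ are analytic in $t$, so equivalence of norms in finite dimension gives, uniformly in $s$,
\begin{equation}\label{eq:unit}
\|v\|_{L^p([s-1,s]\times X)}\asymp|\tau_sv| .
\end{equation}

\begin{lem}\label{lem:norms}
For $v\in\mE$ the following holds.
\begin{enumerate}[(i)]
\item $L|v|_-\le|v|\le|v|_+\le L^d|v|_-$, and $|\tau_sv|_\pm\asymp|v|_\pm$ for $|s|\le2L$.
\item On $[-2L,2L]\times X$, the section $v$ and each of its derivatives are $O(|v|_+)$.
\item If $I\subset[-L,L]$ is an interval of length $L/4$, then $\|v\|_{L^p(I\times X)}\asymp L^{1/p}|v|_+$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from \eqref{eq:transl} and \eqref{eq:norms}. On $\{s\}\times X$ each derivative of $v$ is $O(|\tau_sv|)$, which gives (ii) and the upper bound in (iii). For the lower bound, \eqref{eq:unit} and \eqref{eq:transl} give for each $\alpha$
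\[
\|v\|^p_{L^p(I\times X)}\gtrsim\int_{I'}|(\tau_sv)_{\alpha,0}|^p\,ds=\int_{I'}\Big|\sum_mv_{\alpha,m}\frac{s^m}{m!}\Big|^pds,
\]
where $I'$ is the right half of $I$. Rescale $s$ by $L$ and use the equivalence of norms on polynomials of degree less than $d$.
\end{proof}

\para Multiplying $v$ by a slowly varying cutoff is too crude for our purpose, since the error need not be $O(|v|_-)$. We superpose translates of short cutoffs instead.

\begin{lem}\label{lem:step}
There is a linear map $H_T$ from $\mE$ to smooth sections on $Y$ such that $H_Tv=0$ for $t\le-L/4-1$ and $H_Tv=v$ for $t\ge L/4+1$. On $[-L,L]\times X$, and with all derivatives,
\[
H_Tv=O(|v|_+),\qquad P_0H_Tv=O(|v|_-).
\]
\end{lem}

\begin{proof}
Choose $\theta_0,\dots,\theta_{d-1}\in C_c^\infty(-\frac14,\frac14)$ with $\int\theta_j(s)\frac{(-s)^m}{m!}ds=\delta_{jm}$ for $0\le j,m<d$. Set
\[
\varphi_\alpha(s)=e^{i\lambda_\alpha s}\sum_{j<d_\alpha}v_{\alpha,d_\alpha-1-j}\,L^{-1-j}\theta_j(s/L),\qquad
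H_Tv=\sum_\alpha\int\varphi_\alpha(s)\,\tau_{-s}(\chi e_{\alpha,d_\alpha-1})\,ds .
\]
This vanishes for $t\le-L/4-1$. For $t\ge L/4+1$ the factor $\chi$ can be dropped, and \eqref{eq:transl} with the moment conditions gives $H_Tv=v$.

We have $|\varphi_\alpha|\lesssim L^{-d_\alpha}|v|_+$, and $\chi e_{\alpha,d_\alpha-1}$ and its derivatives are $O(L^{d_\alpha-1})$ on $[-2L,2L]\times X$. Integrating over $|s|\le L/4$ gives the first estimate. We also have $|\varphi_\alpha|\lesssim|v|_-$, and $P_0(\chi e_{\alpha,d_\alpha-1})$ is a fixed smooth section with compact support. This gives the second.
\end{proof}

\begin{lem}\label{lem:test}
For each fixed $j\ge1$ and large $T$, there is a $j$-dimensional space of smooth sections of $E_T$ on which $\|P_Tu\|_{W^{l,p}}\le C_jT^{-d}\|u\|_p$.
\end{lem}

\begin{proof}
Take $\alpha$ with $d_\alpha=d$ and write $\lambda=\lambda_\alpha$. The section $h=(\del_t-i\lambda)^d(\chi e_{\alpha,d-1})$ has compact support, and $\int e^{-i\lambda t}h\,dt$ is the $t$-independent section $e^{-i\lambda t}e_{\alpha,0}$. For $\theta$ in a fixed $j$-dimensional subspace of $C_c^\infty(-\frac14,\frac14)$, let $u=(e^{i\lambda t}\theta(t/L))*h$, with convolution in $t$. Then $u$ is supported in $\{|t|\le L/2\}$, and
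\[
u=\theta(t/L)e_{\alpha,0}+O(L^{-1}\|\theta\|),\qquad P_0u=L^{-d}\big(e^{i\lambda t}\theta^{(d)}(t/L)\big)*P_0(\chi e_{\alpha,d-1}).
\]
Hence $\|u\|_p\asymp\|u\|_{W^{k+l,p}}\asymp L^{1/p}\|\theta\|$ and $\|P_0u\|_{W^{l,p}}\lesssim L^{1/p-d}\|\theta\|$. The coefficients of $P_T-P_0$ are exponentially small on the support of $u$, and the lemma follows.
\end{proof}

\subsection{Minors of the matching map}\label{sub:minors}

\para Let $\mathcal A$ be the ring of finite linear combinations of the functions $L^je^{i\omega L}$, with $j\in\Z$ and $\omega\in\R$. The \emph{degree} of a non-zero element is the largest $j$ that occurs. Clearly $|G(L)|\lesssim L^{\deg G}$, and the reverse inequality holds for most $L$.

\begin{lem}\label{lem:sublevel}
If $G\in\mathcal A$ is non-zero, there are $C,\vartheta>0$ such that for large $S$ and $0<\epsilon\le1$, the set $\{L\in[S,S+1]:|G(L)|\le\epsilon L^{\deg G}\}$ has measure at most $C\epsilon^\vartheta$.
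\end{lem}

\begin{proof}
Replacing $G$ by $L^{-2\deg G}|G|^2$, we may assume that $G$ is real of degree $0$. Then $G=\Psi+O(1/L)$ with all derivatives, where $\Psi$ is a non-zero trigonometric polynomial, say with $K$ frequencies. Since a Vandermonde matrix is invertible, $\max_{j<K}|\Psi^{(j)}|$ is bounded away from zero. The same is then true of $G$ for large $L$.

Each derivative of $G$ is bounded. So $[S,S+1]$ splits into a bounded number of intervals, on each of which $|G^{(j)}|\ge c$ for some $j<K$, with $c>0$ fixed. On such an interval the set $\{|G|\le\epsilon\}$ is empty if $j=0$ and $\epsilon<c$. If $j\ge1$ it has measure $O(\epsilon^{1/j})$, by the one-dimensional sublevel set estimate \cite[\S2]{CCW}.
\end{proof}

\para For $v\in\mE$, let $m(v)$ be the largest $m$ such that some $v_{\alpha,m}$ is non-zero. Choose bases of $V_1$ and $V_2$ adapted to the filtration by $m(v)$, and divide each basis vector $v$ by $L^{m(v)}$. In these bases $|\cdot|_+$ is uniformly equivalent to the Euclidean norm. On the target use the $|\cdot|_-$-orthonormal basis $L^{d_\alpha-m}e_{\alpha,m}$. The matrix of $A_T$ then has entries in $\mathcal A$.

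Let $D_j\in\mathcal A$ be the sum of the squared moduli of its $j\times j$ minors, with $D_0=1$. A non-zero $D_j$ has even degree, since leading terms cannot cancel. Let $\varrho$ be the maximal rank of $A_T$, and suppose $\varrho\ge1$. By the Cauchy--Binet formula, $D_j$ is the $j$-th elementary symmetric function of the squared singular values of the matrix. Hence
\begin{equation}\label{eq:sigmaD}
\sigma(T)^2\asymp D_\varrho(L)/D_{\varrho-1}(L)\qquad\text{whenever }D_\varrho(L)\ne0 .
\end{equation}
Define the integers
\begin{equation}\label{eq:beta}
b=\tfrac12(\deg D_{\varrho-1}-\deg D_\varrho),\qquad\beta=\max\{d,b\}.
\end{equation}
If $\varrho=0$ we put $\beta=d$, and then $\gamma(T)=T^{-\beta}$. If $\varrho\ge1$, Lemma \ref{lem:sublevel} gives $\vartheta>0$ such that
\begin{equation}\label{eq:typical}
\epsilon\lesssim T^b\sigma(T)\lesssim\epsilon^{-1}\qquad\text{and}\qquad\epsilon\lesssim T^\beta\gamma(T)\lesssim\epsilon^{-1}
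\end{equation}
for $T\in[S,S+1]$ outside a set of measure $O(\epsilon^\vartheta)$, uniformly for large $S$ and $0<\epsilon\le1$.

\section{Construction of the Fredholm inverse}\label{sec:inverse}

\subsection{Gluing arbitrary pairs}

\para For $a=(a_1,a_2)\in\mK$ with mismatch $v=A_T\kappa a$, define a section of $E_T$ by
\begin{equation}\label{eq:J}
J_Ta=(1-\chi)a_1+\chi a_2+(\chi v-H_Tv).
\end{equation}
The last term is supported in $\{|t|\le L/4+1\}$ and vanishes for matching pairs. Fix a norm $|\cdot|$ on $\mK$ and a complement $\mK_+$ of $\mK_0$. Write $a=a^0+a^+$ accordingly, and set
\[
[a]_p=|a^0|+L^{1/p}|\kappa a|_+ .
\]

\begin{lem}\label{lem:J}
For $a\in\mK$ we have $\|J_Ta\|_{W^{l,p}}\lesssim[a]_p\lesssim\|J_Ta\|_p$ and
\begin{equation}\label{eq:PJ}
\|P_TJ_Ta\|_{W^{l,p}}\lesssim L^{1/p}|A_T\kappa a|_-+e^{-\delta T}[a]_p .
\end{equation}
Moreover $|\langle J_Ta^0,J_Ta^+\rangle|\lesssim|a^0|\,|\kappa a|_+$.
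\end{lem}

\begin{proof}
The components of $a^0$ decay exponentially. By Lemmas \ref{lem:norms} and \ref{lem:step}, $J_Ta^+$ and its derivatives are $O(|\kappa a|_+)$ pointwise. This gives the first and the last inequality.

Write $\kappa a=(x,y)$. Restriction to a large fixed compact set is injective on $\mK_i$, so $|a|\lesssim\|J_Ta\|_p$. On $\{-3L/4\le t\le-L/2\}$ we have $J_Ta=\tau_Lx+O(e^{-\delta_0L/4}|a|)$, and Lemma \ref{lem:norms} yields $L^{1/p}|x|_+\lesssim\|J_Ta\|_p$. The same holds for $y$, so $[a]_p\lesssim\|J_Ta\|_p$.

Where $|t|\ge L/2$ we have $P_TJ_Ta=(P_T-P_i)a_i$. Where $|t|\le L/2$ we have, with all derivatives,
\[
J_Ta=\tau_Lx-H_Tv+O(e^{-\delta_0L/2}|a|),\qquad P_T=P_0+O(e^{-\mu L/2}).
\]
As $P_0\tau_Lx=0$, estimate \eqref{eq:PJ} follows from Lemma \ref{lem:step}.
\end{proof}

For a subspace $U\subset V_1\oplus V_2$ let $\mK_T(U)=J_T(\kappa^{-1}U)$. It has dimension $\dim\mK_0+\dim U$, and $\mK_T=\mK_T(\ker A_T)$.

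\begin{lem}\label{lem:proj}
The $L^2$-orthogonal projection $\pi$ onto $\mK_T(U)$ satisfies $\|\pi f\|_{W^{l,p}}\lesssim\|f\|_p$, uniformly in $U$.
\end{lem}

\begin{proof}
Let $\pi f=J_Ta$. Both $J_Ta^0$ and $J_Ta^+$ lie in $\mK_T(U)$, so they are orthogonal to $f-J_Ta$. By Lemma \ref{lem:J} for the exponents $2$ and $p'$, these two relations give
\[
|a^0|\lesssim\|f\|_p+|\kappa a|_+,\qquad L|\kappa a|_+\lesssim L^{1/p'}\|f\|_p+|a^0| .
\]
For large $L$ it follows that $[a]_p\lesssim\|f\|_p$.
\end{proof}

\subsection{The a priori estimate}

\para The following proposition is the converse of \eqref{eq:PJ}. It plays the role that the Key Estimate of \cite{Nic} plays for Dirac operators. For $u\in W^{k,p}(E_T)$ we write
\[
\cR(u)=\|P_Tu\|_p+e^{-\delta T}\|u\|_p .
\]

\begin{prop}\label{prop:decomp}
For every $u\in W^{k,p}(E_T)$ there is $a\in\mK$ such that
\[
\|u-J_Ta\|_p\lesssim L^d\,\cR(u),\qquad L^{1/p}|A_T\kappa a|_-\lesssim\cR(u).
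\]
\end{prop}

\begin{proof}
Write $\cR=\cR(u)$. By \eqref{eq:elliptic}, $\|u\|_{W^{k,p}}\lesssim e^{\delta T}\cR$.

\emph{Step 1: the building block.} Let $\psi=1-\chi(t-L/2)$ and regard $\psi u$ as a section on $Z_1$. Then $P_1(\psi u)=g+g'$, where
\[
g=\psi P_Tu+\psi(P_1-P_T)u,\qquad g'=[P_1,\psi]u .
\]
Here $\|g\|_p\lesssim\cR$, while $\|g'\|_p\lesssim e^{\delta T}\cR$ and $g'$ is supported in $\{|t-L/2|\le\frac12\}$. By (F2) there is $a_1\in\mK_1$ such that $u_1=\psi u-a_1$ satisfies
\begin{equation}\label{eq:u1}
\|e^{-\delta_0\rho_1}u_1\|_{W^{k,p}}\lesssim\cR .
\end{equation}
Restricting to a fixed compact set shows that $|a_1|\lesssim\|u\|_p+\cR$.

Let $\zeta=\chi(\rho_1-2)$, and regard $\zeta u_1$ as a section on $Y$ with coordinate $t=\rho_1-L$. It vanishes for $t\le-L+1$ and grows at most polynomially. We have $P_0(\zeta u_1)=g''+g'$ with
\[
g''=\zeta g+\zeta(P_0-P_1)u_1+[P_0,\zeta]u_1 .
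\]
Since $\delta_0<\mu$, \eqref{eq:u1} gives $\|g''\|_p\lesssim\cR$.

\emph{Step 2: propagation along the neck.} Let $t_j=-L+j$ for $0\le j\le\lceil L\rceil$, and let $\epsilon_j=\|e^{-\delta_0|t-t_j|}(g''+g')\|_p$. All $t_j$ are smaller than $1$, so
\[
\sum_j\epsilon_j^p\lesssim\|g''\|_p^p+e^{-p\delta_0L/2}\|g'\|_p^p\lesssim\cR^p,\qquad\text{hence}\qquad\sum_j\epsilon_j\lesssim L^{1/p'}\cR .
\]
By (F1), translated to $t_j$, there is $c_j\in\mE$ with
\begin{equation}\label{eq:cj}
\|\zeta u_1-c_j\|_{L^p(|t-t_j|\le2)}\lesssim\epsilon_j .
\end{equation}
Put $c_{-1}=0$ and $\epsilon_{-1}=0$, and recall that $\zeta u_1=0$ for $t\le t_0$. Comparing $c_j$ and $c_{j-1}$ on $[t_j-1,t_j]\times X$ and using \eqref{eq:unit}, we get $|\tau_{t_j}(c_j-c_{j-1})|\lesssim\epsilon_j+\epsilon_{j-1}$. By Lemma \ref{lem:norms}(i) this implies $|c_j-c_{j-1}|_-\lesssim L^{-1}(\epsilon_j+\epsilon_{j-1})$. Summing, we obtain for all $j$
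\begin{equation}\label{eq:cjbound}
|c_j|_-\lesssim L^{-1/p}\cR,\qquad|c_j|_+\lesssim L^{d-1/p}\cR .
\end{equation}
Now $u_1=u-a_1$ on $\{t\le1\}$. With $c=c_{\lceil L\rceil}$, estimates \eqref{eq:u1}--\eqref{eq:cjbound} and Lemma \ref{lem:norms}(ii) give
\[
\|u-a_1\|_{L^p(t\le1)}\lesssim L^d\cR,\qquad\|u-a_1-c\|_{L^p(|t|\le1)}\lesssim\cR,\qquad|c|_-\lesssim L^{-1/p}\cR .
\]
Starting from $Z_2$ we find $a_2\in\mK_2$ and $c'\in\mE$ satisfying the same bounds, the first one on $\{t\ge-1\}$.

\emph{Step 3: matching.} Let $a=(a_1,a_2)$ and $v=A_T\kappa a$. On $\{|t|\le1\}$ we have $a_1-a_2=v+O(e^{-\delta_0L}|a|)$, and $e^{-\delta_0L}|a|\lesssim\cR$. Subtracting the two approximations of $u$ on this region gives $|v+c-c'|\lesssim\cR$. Therefore
\[
|v|_-\lesssim L^{-1}\cR+|c|_-+|c'|_-\lesssim L^{-1/p}\cR .
\]
Finally,
\[
u-J_Ta=(1-\chi)(u-a_1)+\chi(u-a_2)-(\chi v-H_Tv),
\]
and the last term has $L^p$-norm $\lesssim L^{1/p}|v|_+\le L^{d+1/p}|v|_-\lesssim L^d\cR$.
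\end{proof}

\para Choose an orthonormal basis of $V_1\oplus V_2$ consisting of right singular vectors of $A_T$. The images of these vectors are pairwise orthogonal, and their norms are the singular values.

\begin{cor}\label{cor:apriori}
Let $0<s'\le T^{-d}$. Let $U$ be spanned by some of these basis vectors, and suppose that the others have singular values at least $s'$. Then $s'\|u\|_p\lesssim\cR(u)$ for all $u\in W^{k,p}(E_T)$ orthogonal to $\mK_T(U)$.
\end{cor}

\begin{proof}
Take $a$ from Proposition \ref{prop:decomp} and write $a=a'+a''$, with $\kappa a'\in U$, $a''\in\mK_+$ and $\kappa a''\perp U$. Then $s'|\kappa a''|_+\le|A_T\kappa a''|_-\le|A_T\kappa a|_-$, so $\|J_Ta''\|_p\lesssim\cR(u)/s'$ by Lemma \ref{lem:J}. If $\pi$ is the projection onto $\mK_T(U)$, then
\[
u=(1-\pi)(u-J_Ta+J_Ta''),
\]
and Lemma \ref{lem:proj} completes the proof.
\end{proof}

\subsection{Inversion}

\para For $s\ge0$, let $\mK_{T,s}=\mK_T(U)$, where $U$ is spanned by the singular vectors with singular value at most $s$. Define $\mK_{T,s}^*$ in the same way from the matching map $A_T'$ of the adjoint problem. For $s=0$ these are $\mK_T$ and $\mK_T^*$. Consider the problem
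\begin{equation}\label{eq:problems}
f=P_Tu+w,\qquad u\perp\mK_{T,s},\quad w\in\mK_{T,s}^* .
\end{equation}
The map $(u,w)\mapsto f$, with $u\in W^{k,p}$ and $f\in L^p$, is Fredholm of index
\[
\iota(T,s)=\ind P_T-\dim\mK_{T,s}+\dim\mK_{T,s}^* .
\]

\begin{prop}\label{prop:invert}
There is $\epsilon_0\in(0,1)$ with the following property. Suppose that $s+e^{-\delta T}\le\epsilon_0s'$, that $s'\le T^{-d}$, and that $A_T$ has no singular value in $(s,s')$. Then every solution of \eqref{eq:problems} satisfies
\begin{equation}\label{eq:invert}
\|u\|_p\lesssim\frac{\|f\|_p}{s'},\qquad\|w\|_{W^{l,p}}\lesssim\|f\|_p,\qquad\|u\|_{W^{k+l,p}}\lesssim\|f\|_{W^{l,p}}+\frac{\|f\|_p}{s'} .
\end{equation}
In particular \eqref{eq:problems} is uniquely solvable for all $f$ if $\iota(T,s)=0$. This is the case if $A_T'$ also has no singular value in $(s,s')$.
\end{prop}

\begin{proof}
Let $\pi'$ be the projection onto $\mK_{T,s}^*$. Lemmas \ref{lem:J} and \ref{lem:proj}, applied to $P_T^*$, give $\|P_T^*\pi'g\|_{p'}\lesssim(s+e^{-\delta T})\|g\|_{p'}$. By duality, $\|\pi'P_Tu\|_p\lesssim\epsilon_0s'\|u\|_p$. As $w=\pi'f-\pi'P_Tu$, we get
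\[
\|w\|_{W^{l,p}}\lesssim\|w\|_p\lesssim\|f\|_p+\epsilon_0s'\|u\|_p .
\]
Corollary \ref{cor:apriori} now yields $s'\|u\|_p\lesssim\|f\|_p+\epsilon_0s'\|u\|_p$. For small $\epsilon_0$ the last term can be absorbed, and \eqref{eq:invert} follows using \eqref{eq:elliptic}.

Thus $(u,w)\mapsto f$ is injective and $\iota(T,s)\le0$. Under the hypothesis on $A_T'$, the same argument for $P_T^*$ gives $-\iota(T,s)\le0$.
\end{proof}

\begin{lem}\label{lem:index}
For all large $T$ we have $\iota(T,0)=0$.
\end{lem}

\begin{proof}
By (F3), $\ker A_T'\simeq\tau_LV_1^*\cap\tau_{-L}V_2^*$ is the annihilator of $\image A_T$. Hence
\[
\dim\ker A_T-\dim\ker A_T'=\dim V_1+\dim V_2-n,
\]
and $\iota(T,0)$ is independent of large $T$. By \eqref{eq:typical}, applied to both matching maps, there are arbitrarily large $T$ for which neither has a singular value in $(0,e^{-\delta T/2})$. For these $T$, Proposition \ref{prop:invert} gives $\iota(T,0)=0$.
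\end{proof}

\para We can now prove the first three results of \S\ref{sub:results}. By \eqref{eq:PJ} and Lemma \ref{lem:test}, for each fixed $j$ there is a $j$-dimensional space of smooth sections on which
\begin{equation}\label{eq:quasi}
\|P_Tu\|_{W^{l,p}}\lesssim\big(\min\{\sigma_j(T),T^{-d}\}+e^{-\delta T}\big)\|u\|_p .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (i) follows from Lemma \ref{lem:index} and Proposition \ref{prop:invert} with $s=0$ and $s'=\gamma(T)$. For (ii), take $j=\dim\mK_T+1\le\dim\mK+1$, so that $\sigma_j(T)=\sigma(T)$. The space in \eqref{eq:quasi} then contains a non-zero section orthogonal to $\mK_T$. The last assertion follows from (i), and from (ii) applied with $f=P_Tu$ and $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Let $q=\epsilon_0/2$. The maps $A_T$ and $A_T'$ have at most $2n$ non-zero singular values in total. So one of the intervals
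\[
(s,s')=(q^{j+1}\eta T^{-d},\,q^j\eta T^{-d}),\qquad0\le j\le2n,
\]
contains none of them. Put $\widehat{\mK}_T=\mK_{T,s}$ and $\widehat{\mK}_T^*=\mK_{T,s}^*$. Proposition \ref{prop:invert} gives (i). If $\sigma(T)\ge\eta T^{-d}$ then $\widehat{\mK}_T=\mK_T$, and $\iota(T,s)=0=\iota(T,0)$ forces $\widehat{\mK}_T^*=\mK_T^*$. Finally, by Lemma \ref{lem:test} the orthogonal complement of any space of bounded dimension contains some $u\ne0$ with $\|P_Tu\|_{W^{l,p}}\lesssim T^{-d}\|u\|_p$. This proves that $T^d$ is optimal.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sing}]
Take $p=2$. The upper bound on $s_j(T)$ follows from \eqref{eq:quasi} and the min-max principle. The lower bound is trivial if $\sigma_j(T)=0$. Otherwise, apply Corollary \ref{cor:apriori} with $s'=\min\{\sigma_j(T),T^{-d}\}$ and with $U$ spanned by the singular vectors of singular value less than $s'$. Since $\dim\mK_T(U)<j$, the min-max principle gives $s'\lesssim s_j(T)+e^{-\delta T}$.
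\end{proof}

\section{Dependence on the length of the neck}\label{sec:length}

\subsection{The typical exponent}\label{sub:typical}

\para\label{par:square} To bound the integer $b$ of \eqref{eq:beta} from above, it is enough to treat \emph{square} problems, by which we mean that $A_T$ is invertible for some $T$. Indeed, fix $L_0$ at which the rank is maximal. Choose $V_2'\subset V_2$ and then $V_2''\supset V_2'$ such that
\[
\tau_{L_0}V_1\oplus\tau_{-L_0}V_2'=\tau_{L_0}V_1+\tau_{-L_0}V_2,\qquad\tau_{L_0}V_1\oplus\tau_{-L_0}V_2''=\mE .
\]
Whenever the matching map of $(V_1,V_2'')$ is invertible, $A_T(V_1\oplus V_2')$ has dimension $\varrho$ and so equals $\image A_T$. The inverse then restricts to a right inverse of $A_T$ on $\image A_T$, and its norm is at least $1/\sigma(T)$. By \eqref{eq:typical}, $b(V_1,V_2)\le b(V_1,V_2'')$.

\para\label{par:weights} Give $e_{\alpha,m}$ the \emph{weight} $m-(d_\alpha-1)/2$. We write $\mE_{>c}$, $\mE_{\le c}$, and so on, for the spans of the basis vectors with weights in the indicated range. The weights add up to $0$, and the positive ones add up to $\nu/2$.

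Let $|\cdot|_0$ be the norm for which the vectors $L^{-\text{weight}}e_{\alpha,m}$ are orthonormal. On the block $\alpha$ we have
\begin{equation}\label{eq:centred}
|\cdot|_+=L^{(d_\alpha-1)/2}|\cdot|_0,\qquad|\cdot|_-=L^{-(d_\alpha+1)/2}|\cdot|_0 .
\end{equation}
Choose a basis of $V_i$ whose highest-weight parts are linearly independent. Let $\ini V_i$ be the span of these parts and $\omega_i$ the sum of their weights. Then
\begin{equation}\label{eq:topweight}
\omega_i\le\nu/2,\quad\text{with equality if and only if}\quad\mE_{>0}\subset\ini V_i\subset\mE_{\ge0}.
\end{equation}

Consider a square problem. Let $\Phi\in\mathcal A$ be the determinant of $A_T$ in these bases and the Jordan basis. It involves no negative powers of $L$, so $\deg\Phi\ge0$. Multiply each basis vector, in the source and in the target, by $L^{-\text{weight}}$, and let $\widehat A(L)$ be the resulting matrix of $A_T$. In the rescaled bases $|\cdot|_0$ is uniformly equivalent to the Euclidean norm. The matrix $\widehat A$ is bounded by \eqref{eq:transl}, and
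\begin{equation}\label{eq:dethat}
\det\widehat A=L^{-\omega_1-\omega_2}\Phi .
\end{equation}
Cramer's rule and \eqref{eq:centred} give $\sigma(T)^{-1}\lesssim L^d\|\widehat A^{-1}\|\lesssim L^{d+\omega_1+\omega_2}/|\Phi|$. By Lemma \ref{lem:sublevel} and \eqref{eq:typical} we conclude that
\begin{equation}\label{eq:bbound}
\deg\Phi\le\nu,\qquad b\le d+\omega_1+\omega_2-\deg\Phi\le d+\nu-\deg\Phi .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:length}]
Define $\beta$ by \eqref{eq:beta}. We have just shown that $d\le\beta\le d+\nu$. We may assume $\varrho\ge1$, since otherwise $\gamma(T)=T^{-d}$ and $\dim\mK_T$ is constant.

(i) If $\lambda$ is the only real root, each column of the matrix of \S\ref{sub:minors} is $e^{\pm i\lambda L}$ times a vector of Laurent polynomials in $L$. So the $D_j$ are Laurent polynomials, and \eqref{eq:sigmaD} gives $\gamma(T)\asymp T^{-\beta}$ for all large $T$. Now apply both parts of Theorem \ref{thm:main}.

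(ii) If $\epsilon\ge e^{-\delta S/2}$ and \eqref{eq:typical} holds, then $N_p(T)\asymp\gamma(T)^{-1}$ by Theorem \ref{thm:main}. Take $\epsilon=C'/R$ with $C'$ a large constant; the claim is trivial if $R<C'$. For the last assertion, take $R=S^{2/\vartheta}$ and sum over the integers $S$.

(iii) The function $D_\varrho$ is analytic and not identically zero. So $\dim\mK_T$ is eventually constant exactly when $D_\varrho$ has no large zeros. If $D_\varrho(T_0+1)=0$, then $\sigma(T)\to0$ as $T\to T_0$ with $T\ne T_0$, by continuity of the singular values. Theorem \ref{thm:main} then gives $N_p(T)\gtrsim e^{\delta T}$ for such $T$ close to $T_0$. This proves the first assertion.

Suppose now that the real roots lie in $\lambda_1+\omega\Z$ with $\omega>0$, and that $D_\varrho$ has no large zeros. Remove the factors $e^{\pm i\lambda_1L}$ from the columns and replace $e^{i\omega L}$ by a variable $\zeta$ on the unit circle. This gives $D_\varrho(L)=Q(L,e^{i\omega L})$, with $Q\ge0$ continuous and semialgebraic. We use standard properties of semialgebraic functions of one variable \cite[Ch.~2]{BCR}. The function $\min_{|\zeta|=1}Q(L,\zeta)$ is eventually either zero or bounded below by a power of $L$.

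In the first case there is a semialgebraic function $\zeta(L)$ with $Q(L,\zeta(L))=0$. It is eventually continuous and has a limit, so it has a bounded continuous argument. By the intermediate value theorem, $e^{i\omega L}=\zeta(L)$ for arbitrarily large $L$, a contradiction. In the second case \eqref{eq:sigmaD} and Theorem \ref{thm:main} give a polynomial bound. The counterexample with three roots is Example \ref{ex:liouville} below.
\end{proof}

\subsection{Examples}

\para There is no constraint on the linear data of a gluing problem.

\begin{lem}\label{lem:realise}
Let $D$ be an endomorphism of $\C^n$ with purely imaginary spectrum and let $V_1,V_2\subset\C^n$ be subspaces. Then $(\C^n,D,V_1,V_2)$ is isomorphic to the data $(\mE,\del_t,V_1,V_2)$ of some gluing problem.
\end{lem}

\begin{proof}
Take $Z_1=Z_2=\R$ with coordinate $s$, and $X=\{+,-\}$. The end labelled $+$ is $s\to+\infty$ on $Z_1$ and $s\to-\infty$ on $Z_2$. On the trivial bundle $\C^n\oplus\C^n$ take $P_i=\del_s-B_i(s)$, where $B_i$ equals $B_+=D\oplus\Id$ on the end $+$ and $B_-=\Id\oplus(-\Id)$ on the end $-$. Then $(\mE,\del_t)\simeq(\C^n,D)$.

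The solutions which are sub-exponential along the end $-$ form a space of dimension $n$. Choose $V_i'\subset\C^n$ of dimension $n-\dim V_i$. Since $GL_{2n}(\C)$ is connected, we can choose the fundamental matrix of $P_i$, and hence $B_i$, so that this space is $e^{sB_+}(V_i\oplus V_i')$ on the end $+$. Along that end, a non-zero second component grows exponentially on $Z_1$ and decays exponentially on $Z_2$. In both cases $\image\kappa_i=V_i$.
\end{proof}

\begin{rem}
The cross-section can be made connected. On $\R\times S^2$, tensor the bundle with $\Lambda^{0,\bullet}S^2$ and add to $P_i$ a large multiple of $\bar\del+\bar\del^*$. Only the one-dimensional kernel of this operator contributes real roots or sub-exponential solutions. Then push everything forward to the quotient by $(s,x)\mapsto(-s,-x)$, which has cross-section $S^2$.
\end{rem}

\begin{ex}\label{ex:liouville}
Take three simple roots $0,1,\omega$ with $\omega$ irrational, and $V_1=V_2=\C(1,1,1)$. Then $A_T$ is always injective, so $\dim\mK_T$ is constant. Its $2\times2$ minors give
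\[
\gamma(T)\asymp\sigma(T)\asymp L^{-1}(|\sin L|+|\sin\omega L|).
\]
For $q\in\N$, the minimum of $|\sin L|+|\sin\omega L|$ over $|L-\pi q|\le\pi/2$ is comparable to $\operatorname{dist}(q\omega,\Z)$. By Theorem \ref{thm:main}, $\limsup_{T\to\infty}\log N_p(T)/\log T$ is therefore the irrationality exponent of $\omega$. If $\omega$ is a Liouville number, then \eqref{eq:Lan} fails for every exponent, although the typical exponent is $\beta=1$.
\end{ex}

\begin{ex}\label{ex:laplace}
Let $Z_1$, $Z_2$ and $X$ be connected, and let $\phi_i\ge0$ be a non-zero smooth function with compact support in $Z_i$. Let $N$ be a nilpotent Jordan block of size $r\ge2$. On $\C^r$-valued functions consider
\[
P_1=\Delta+\phi_1N,\qquad P_2=\Delta+\phi_2,
\]
where $\Delta\ge0$. Here $\mE=\C^r\oplus t\C^r$, $d=2$ and $\nu=r$. We claim that $\beta=r+1$.

Put $h_0=1$ and solve $\Delta h_j=-\phi_1h_{j-1}$ on $Z_1$ with $h_j=c_j\rho_1+o(1)$. Green's formula gives $c_1=\int\phi_1/\Vol(X)>0$. For $\xi\in\C^r$ we have $\sum_jh_jN^j\xi\in\mK_1$, so $V_1$ contains $(1+tN')\xi$, where $N'=\sum_{j\ge1}c_jN^j$. The same construction applies to $P_1^*$, so by (F3) these elements exhaust $V_1$. The scalar operator $\Delta+\phi_2$ is formally self-adjoint and has no non-zero bounded solution. By (F3), $V_2=(t+c)\C^r$ for a constant $c$.

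It follows that $A_T$ is invertible, and that
\[
A_T\big((1+tN')\xi,\,(t+c)N'\xi\big)=(1+(2L-c)N')\xi .
\]
Fix $\xi_0$ with $N^{r-1}\xi_0\ne0$ and choose $\xi$ so that the right-hand side is $\xi_0$. Then $|\xi|\asymp L^{r-1}$ and $|\xi_0|_-\asymp L^{-2}$, so $\sigma(T)\lesssim L^{-r-1}$. The reverse inequality $\beta\le r+1$ is part of Theorem \ref{thm:range}.

By Corollary \ref{cor:sing}, the self-adjoint operator $\left(\begin{smallmatrix}0&P_T^*\\P_T&0\end{smallmatrix}\right)$ has a non-zero eigenvalue of order $T^{-r-1}$, although its root has order $2$. Thus the eigenvalues with polynomial decay faster than $T^{-d}$, mentioned as a possibility in \cite[\S5.2]{Lan}, do occur.
\end{ex}

\section{The range of the exponent}\label{sec:range}

In this section $P_0$ has a single real root $\lambda$, and we prove Theorem \ref{thm:range}. The factors $e^{\pm i\lambda L}$ do not affect the singular values of $A_T$, so we drop them. Writing $e_{\alpha,m}=t^m\be_\alpha/m!$, we identify
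\[
\mE=\bigoplus_{\alpha=1}^r\C[t]_{<d_\alpha}\,\be_\alpha ,
\]
and $\tau_z$ becomes the translation of polynomials, defined for all $z\in\C$.

\subsection{The upper bound}

\para By \ref{par:square} it suffices to consider square problems. The matrix $\widehat A(L)$ of \ref{par:weights} now converges, as $L\to\infty$, to the matrix of
\[
\widehat A_\infty:\ini V_1\oplus\ini V_2\to\mE,\qquad(x,y)\mapsto\tau_1x-\tau_{-1}y .
\]
If $\deg\Phi=\nu$, then $b\le d$ by \eqref{eq:bbound}. Hence $\beta\le\bmax$ follows from the next lemma.

\begin{lem}\label{lem:upper}
Consider a square problem. If $r=1$, then $b\le d$. If $r\ge2$ and $\deg\Phi<\nu$, then $b\le\bmax-\deg\Phi$.
\end{lem}

\begin{proof}
For $r=1$ it is enough to show that $\widehat A_\infty$ is invertible, for which we use P\'olya's argument on two-point interpolation \cite{Pol}. The space $\ini V_i$ is spanned by monomials $t^m$, with $m$ in some set $I_i$. As $A_T$ is injective for some $T$ and does not raise degrees, $|I_1\cap[0,j]|+|I_2\cap[0,j]|\le j+1$ for $j<d$. If $\widehat A_\infty$ is singular, there is a non-zero real polynomial $u$ of degree less than $d$ with
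\[
u^{(m)}(-1)=0\ \text{ for }m\notin I_1,\qquad u^{(m)}(1)=0\ \text{ for }m\notin I_2 .
\]
The number $M_j$ of these conditions with $m\le j$ is at least $j+1$. By Rolle's theorem and induction, $u^{(j)}$ has at least $M_j-j\ge1$ distinct zeros in $[-1,1]$. This is absurd for $j=\deg u$.

Now let $r\ge2$ and $\deg\Phi<\nu$. By \eqref{eq:bbound}, and since $b$ is an integer, we must show that $b=d+\nu-\deg\Phi$ is possible only if $d$ is odd and at least two blocks have odd size. Assume this equality. Then $\omega_1=\omega_2=\nu/2$. By \eqref{eq:topweight}, $\ini V_i=\mE_{>0}\oplus S_i$ with $S_i$ of weight zero, and $\dim S_1+\dim S_2$ is the number of odd blocks. By \eqref{eq:dethat}, $\widehat A_\infty$ is singular.

Let $(x,y)\in\ker\widehat A_\infty$. The component of $\tau_1x=\tau_{-1}y$ in the block $\alpha$ is divisible by $(t^2-1)^{\lfloor d_\alpha/2\rfloor}$, so it vanishes if $d_\alpha$ is even. If there is exactly one odd block, then one of the $S_i$ is zero. The odd component then has one more linear factor and vanishes too. Hence there are at least two odd blocks.

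Suppose that $d$ is even. The adjugate $\adj\widehat A$ converges to $\adj\widehat A_\infty$, whose image lies in $\ker\widehat A_\infty$ and so has no component in the blocks of size $d$. Thus, uniformly for $|v|_0\le1$, the pair $(\det\widehat A)A_T^{-1}v$ is bounded for $|\cdot|_0$, and its components in these blocks tend to zero. By \eqref{eq:centred} its $|\cdot|_+$-norm is $o(L^{(d-1)/2})$. This gives $\sigma(T)^{-1}=o(L^{d+\nu-\deg\Phi})$, a contradiction.
\end{proof}

\subsection{A degenerate matching problem}

\para It remains to attain every exponent. By Lemma \ref{lem:realise} we are free to choose $V_1$ and $V_2$, and $V_1=V_2=0$ gives $\beta=d$. So assume $\bmax>d$, which implies $r\ge2$. Order the blocks so that $d_1=d$, and so that $d_2$ is odd if $\bmax=d+\nu$. Then $\bmax=d+\nu$ exactly when $d_1$ and $d_2$ are both odd.

Let $g=(g_1,g_2)\in\mE^n$ consist of two lists of vectors, of lengths $n_1$ and $n_2$, which span $V_1$ and $V_2$. Let $M_g(z)$ be the square matrix with columns $\tau_zg_1,-g_2$, and let $\Phi_g(z)=\det M_g(z)$. Thus $A_T$ is represented by $\tau_{-L}M_g(2L)$. By \eqref{eq:bbound} we have a polynomial map
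\begin{equation}\label{eq:detmap}
\mE^n\to\C[z]_{\le\nu},\qquad g\mapsto\Phi_g .
\end{equation}
Large exponents require $\Phi_g$ to be non-zero and of small degree. We shall find a point where $\Phi_g$ vanishes identically and \eqref{eq:detmap} is a submersion. The idea of linearising at such a degenerate point comes from Wang's work on pole placement by output feedback \cite{Wan}; see also \cite{RSW}.

\para Let $\mS(j_1,j_2)$ be the space of pairs of $\mE$-valued polynomials $x(z)=\sum x_jz^j$ and $y(z)=\sum y_jz^j$, of degrees at most $j_1$ and $j_2$, such that $\tau_zx(z)=y(z)$. Put
\[
h_1=\lfloor(d-1)/2\rfloor,\qquad h_2=\lfloor d/2\rfloor,\qquad c=(h_2-h_1)/2,\qquad\mS=\mS(h_1,h_2).
\]

\begin{lem}\label{lem:sl2}
If $(x,y)\in\mS(j_1,j_2)$, then $x_j,y_j\in\mE_{\le(j_1+j_2)/2-j}$. Moreover
\[
\dim\mS=(h_1+1)n-\nu+2c\sum_\alpha\lfloor d_\alpha/2\rfloor .
\]
\end{lem}

\begin{proof}
Write the components of $x(z)$ and $y(z)$ in the block $\alpha$ as $u(t,t-z)$ and $u(t+z,t)$. The conditions on the polynomial $u(t_1,t_2)$ are
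\[
\deg_{t_1}u\le j_2,\qquad\deg_{t_2}u\le j_1,\qquad(\del_{t_1}+\del_{t_2})^{d_\alpha}u=0 .
\]
The first two define the tensor product of the irreducible $\mathfrak{sl}_2$-modules of dimensions $j_2+1$ and $j_1+1$. The lowering operator is $\del_{t_1}+\del_{t_2}$, and the Cartan element acts on polynomials homogeneous of degree $e$ by $2e-j_1-j_2$. In an irreducible module, its eigenvalues on the kernel of the $d_\alpha$-th power of the lowering operator are at most $d_\alpha-1$. So $u$ has total degree at most $(j_1+j_2+d_\alpha-1)/2$, which is the first claim.

For $(j_1,j_2)=(h_1,h_2)$, the Clebsch--Gordan formula gives $h_1+1$ irreducible summands, of dimensions $D=d,d-2,\dots$. The block $\alpha$ therefore contributes
\[
\sum_D\min\{D,d_\alpha\}=(h_1+1)d_\alpha-\sum_D\max\{d_\alpha-D,0\}.
\]
The last sum is $\lfloor d_\alpha^2/4\rfloor$ if $d$ is odd, and $\lfloor d_\alpha^2/4\rfloor-\lfloor d_\alpha/2\rfloor$ if $d$ is even.
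\end{proof}

\para Let $\cB$ be the set of monomials of positive weight in the blocks $2,\dots,r$. Let $\cB'$ be the set of monomials of non-negative weight in these blocks, with the lowest one of block $2$ removed. Put $(\cB_1,\cB_2)=(\cB,\cB')$ if $d$ is even, and $(\cB_1,\cB_2)=(\cB',\cB)$ if $d$ is odd. We take $n_i=h_i+1+|\cB_i|$. Then $n_1+n_2=n$, and $n_1=\sum\lfloor d_\alpha/2\rfloor$ if $d$ is even. So Lemma \ref{lem:sl2} reads
\begin{equation}\label{eq:dimS}
\dim\mS=(h_1+1)n_2+(h_2+1)n_1-\nu .
\end{equation}

Let $\mathscr P\subset\mE^n$ be the vector space of all $g$ of the form
\[
g_1=(x_0,\dots,x_{h_1},*,\dots,*),\qquad g_2=(y_0,\dots,y_{h_2},*,\dots,*),
\]
where $(x,y)\in\mS$ and the stars are $n-d-1$ \emph{free vectors}. For $g\in\mathscr P$, the relation $\tau_zx(z)=y(z)$ gives a vector $K(z)\in\ker M_g(z)$ whose first entry is $1$. Hence
\begin{equation}\label{eq:adj}
\Phi_g=0,\qquad\adj M_g(z)=K(z)\,\xi(z),
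\end{equation}
where $\xi(z)$ is the linear form sending $v\in\mE$ to the determinant of $M_g(z)$ with its first column replaced by $v$.

\begin{lem}\label{lem:base}
There is $g\in\mathscr P$ with the following properties.
\begin{enumerate}[(a)]
\item The vectors of $g_1$ are independent modulo $\mE_{<c}$.
\item We have $y_{h_2}\ne0$, and the other vectors of $g_2$ are independent modulo $\mE_{\le-c}$.
\item The coefficient of $t^{d-1}\be_1$ in $x_0$ is non-zero. For some $m<d$, the polynomial $\xi(z)(t^m\be_1)$ is non-zero of degree at least $\bmax-2d+1+m$.
\item The last $n-1$ columns of $M_g(z)$ are independent for every $z\in\C$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: conditions (a)--(c).} They are Zariski open in $\mathscr P$, and we check them at one point. Let $l_1=\lfloor(d_2-1)/2\rfloor$, $l_2=\lfloor d_2/2\rfloor$ and $e=\lfloor(d-d_2)/2\rfloor$, so that $e+l_i\le h_i$. Take $\cB_1$ and $\cB_2$ as free vectors, and
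\[
x(z)=t^{h_2}(t-z)^{h_1}\be_1+z^et^{l_2}(t-z)^{l_1}\be_2,\qquad y(z)=\tau_zx(z).
\]
The first components of $x_j$ and $y_j$ are non-zero multiples of $t^{d-1-j}$, which has weight $(d-1)/2-j$. The elements of $\cB_1$ have weight at least $c$, and those of $\cB_2$ have weight greater than $-c$. This gives (a), (b) and the first half of (c).

Let $z\ne0$. Since $t$ and $t+z$ are coprime, counting degrees shows the following.
\begin{itemize}
\item The first components of $\tau_zx_1,\dots,\tau_zx_{h_1},y_0,\dots,y_{h_2}$ form a basis of block $1$.
\item The vectors of $\tau_z\cB_1$ and $\cB_2$ are independent, and their span contains the blocks $3,\dots,r$.
\item The second components of all the $\tau_zx_j$ and $y_j$ span $(t+z)^{l_2}\C[t]_{\le l_1}+t^{l_1}\C[t]_{\le l_2}$, which is block $2$.
\end{itemize}
The first two facts give $\xi(z)\ne0$. The form $\xi(z)$ annihilates all the columns of $M_g(z)$, so by the last two facts it cannot vanish on block $1$. Thus $\xi(z)(t^m\be_1)\ne0$ for some $m$.

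To find its degree, grade $\mE[z]$ by giving degree $1$ to $t$ and $z$, degree $\lceil(d-d_2)/2\rceil$ to $\be_2$, and degree $0$ to the other $\be_\alpha$. All the columns are homogeneous, and $x_j$ and $y_j$ have degree $d-1-j$. So $\xi(z)(t^m\be_1)$ is a monomial in $z$. Its degree is the sum of the degrees of the columns minus the sum of the degrees of the monomial basis of $\mE$, namely
\begin{multline*}
m+h_1h_2+l_1l_2-\Big\lceil\frac{d-d_2}2\Big\rceil+\sum_{\alpha\ge3}\Big\lfloor\frac{d_\alpha^2}4\Big\rfloor\\
=m+\nu-\Big\lfloor\frac d2\Big\rfloor-\Big\lfloor\frac{d_2}2\Big\rfloor-\Big\lceil\frac{d-d_2}2\Big\rceil .
\end{multline*}
This is $m+\nu-d+1$ if $d$ and $d_2$ are both odd, and $m+\nu-d$ otherwise. In both cases it equals $\bmax-2d+1+m$.

\emph{Step 2.} We claim that for $(x,y)$ in a non-empty subset of $\mS$, open in the usual topology, the $d$ vectors
\begin{equation}\label{eq:dvectors}
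\tau_zx_1,\dots,\tau_zx_{h_1},y_0,\dots,y_{h_2}
\end{equation}
are independent for all $z\in\C$. By the proof of Lemma \ref{lem:sl2}, the first component of $x(z)$ is $\theta\,t^{h_2}(t-z)^{h_1}$ plus terms of lower total degree, for some $\theta\in\C$. If $\theta\ne0$, then by Step 1 and homogeneity the determinant of the first components of \eqref{eq:dvectors} has degree exactly $h_1h_2$ in $z$. Its zeros are thus locally bounded as $(x,y)$ varies, and the required condition is open in $\{\theta\ne0\}$. It holds there automatically if $h_1=0$.

If $h_1\ge1$, take
\[
x(z)=t^{h_2}\big((t-z)^{h_1}-1\big)\be_1+z\be_2,\qquad y(z)=(t+z)^{h_2}(t^{h_1}-1)\be_1+z\be_2,
\]
and consider a relation $\sum_{j\ge1}a_j\tau_zx_j=\sum_{j\ge0}a_j'y_j$. The coefficients of $t^{d-1}\be_1$, $t^{d-2}\be_1$ and $\be_2$ give $a_0'=0$, $-h_1a_1=h_2a_1'$ and $a_1=a_1'$. So $a_1=a_1'=0$, and the common first component has degree at most $d-3$. It is divisible by $(t+z)^{h_2}$ and by $t^{h_1}-1$, whose least common multiple has degree at least $d-2$. Hence it vanishes, and so do all the $a_j$ and $a_j'$. This proves the claim.

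\emph{Step 3.} By Steps 1 and 2 we can fix $(x,y)$ such that \eqref{eq:dvectors} is always independent, and such that (a)--(c) hold for generic free vectors. For a given $z$, condition (d) fails exactly when the $n-d-1$ free columns are dependent in the quotient of $\mE$ by the span of \eqref{eq:dvectors}, which has dimension $n-d$. This is a condition of codimension $2$ on the free vectors, and it never occurs if there are none. As $z$ ranges over $\C$, the bad choices therefore lie in a proper subvariety. Generic free vectors satisfy (a)--(d).
\end{proof}

\subsection{Prescribing the determinant}

\para We now linearise \eqref{eq:detmap} at the point just constructed.

\begin{lem}\label{lem:submersion}
The map \eqref{eq:detmap} is a submersion at the point $g$ of Lemma \ref{lem:base}.
\end{lem}

\begin{proof}
Vary the vectors $x_j$ and $y_j$ in directions given by the coefficients of arbitrary polynomials $\dot x\in\mE[z]_{\le h_1}$ and $\dot y\in\mE[z]_{\le h_2}$. By Jacobi's formula and \eqref{eq:adj}, the derivative of $\Phi_g$ is
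\[
\Lambda(\dot x,\dot y)=\xi(z)\big(\tau_z\dot x(z)-\dot y(z)\big).
\]
We claim that
\begin{equation}\label{eq:kerLambda}
\ker\Lambda\subset\mS+\big(V_1[z]_{\le h_1}\times V_2[z]_{\le h_2}\big).
\end{equation}
Let $(\dot x,\dot y)\in\ker\Lambda$. By (d), $\tau_z\dot x(z)-\dot y(z)$ is a unique combination of the last $n-1$ columns of $M_g(z)$. The coefficients are rational functions without poles, hence polynomials. So there is $(x',y')\in V_1[z]\times V_2[z]$ such that
\[
(\dot x-x',\dot y-y')\in\mS(h_1+j,h_2+j)
\]
for some $j\ge0$. Choose $(x',y')$ with $j$ minimal, and suppose $j\ge1$.

The coefficient of $z^{h_2+j}$ in $\dot y-y'$ lies in $V_2$, and in $\mE_{\le-c}$ by Lemma \ref{lem:sl2}. By (b) it is a multiple of $y_{h_2}$, which also lies in $\mE_{\le-c}$. After changing $(x',y')$ by a multiple of $z^j(x,y)$, the pair belongs to $\mS(h_1+j,h_2+j-1)$. The coefficient of $z^{h_1+j}$ in $\dot x-x'$ now lies in $V_1\cap\mE_{\le c-1/2}$, which is zero by (a). This contradicts the minimality of $j$. Hence $j=0$, which proves \eqref{eq:kerLambda}.

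Both summands in \eqref{eq:kerLambda} contain $(x,y)\ne0$. Therefore the rank of $\Lambda$ is at least
\[
(h_1+1)(n-n_1)+(h_2+1)(n-n_2)-\dim\mS+1,
\]
which equals $\nu+1=\dim\C[z]_{\le\nu}$ by \eqref{eq:dimS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
We already know that $d\le\beta\le\bmax$ and that $d$ is attained. Let $g$ and $m$ be as in Lemma \ref{lem:base}, and let $0\le j<\nu$. By Lemma \ref{lem:submersion}, there are points $g'\in\mE^n$ arbitrarily close to $g$ with $\Phi_{g'}=\epsilon z^j$ and $\epsilon\ne0$. Each of them defines a square problem.

The first $n_1$ entries of $\adj M_{g'}(z)(t^m\be_1)$ define a linear combination of the vectors of $g_1'$. Let $G_{g'}(z)$ be the coefficient of $t^{d-1}\be_1$ in this combination. By \eqref{eq:adj} and (c), $G_g$ is non-zero of degree at least $\bmax-2d+1+m$. The coefficients of $G_{g'}$ depend continuously on $g'$, so the same holds for $G_{g'}$ when $g'$ is close to $g$.

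Apply $A_T^{-1}$ to $\tau_{-L}(t^m\be_1)$, whose $|\cdot|_-$-norm is comparable to $L^{m-d}$. We obtain
\[
\sigma(T)^{-1}\gtrsim\frac{L^{d-1}\,|G_{g'}(2L)|}{L^{m-d}\,|\Phi_{g'}(2L)|}\gtrsim L^{\bmax-j}.
\]
Thus $b\ge\bmax-j$, and equality holds by Lemma \ref{lem:upper}. As $j$ ranges over $0,\dots,\nu-1$, this gives every integer in $(d,\bmax]$. By Lemma \ref{lem:realise} and Theorem \ref{thm:length}(i), each of them is the optimal exponent of a gluing problem.
\end{proof}

\end{document}
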